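\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{left=0pt,itemsep=4pt,label={\normalfont(\arabic*)}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\s}{\mathfrak{s}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\bs}{\mathsf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\up}[2]{\t^{#1}{\uparrow^{#2}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
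\newcommand{\coNP}{\mathsf{coNP}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Seminormal denominators are NP-hard]{The denominators of Young's seminormal basis vectors are NP-hard to compute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the independence number of any graph can be read off from the denominator of a seminormal basis vector $f_{\up{\lambda}{\nu}}$ of a dual Specht module, with $|\nu|$ polynomial in the size of the graph. Computing these denominators is therefore NP-hard, even when the partitions are written in unary. Unless $\PP=\NP$, the closed formulae of Fang, Lim and Tan have no extension to all pairs $\lambda,\nu$ that can be evaluated in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

Fix a partition $\nu$ of $n$. The irreducible $\QQ\sym{n}$-module $S^{\QQ}_\nu$ contains the integral dual Specht module $S^{\ZZ}_\nu$, the lattice spanned by the standard basis $\{e_\t\}$. It also has Young's seminormal basis $\{f_\t\}$, on which the Coxeter generators act by formulae with at most two terms. Both bases are indexed by the standard $\nu$-tableaux. The \emph{denominator} $\dd_\t$ is the least positive integer that multiplies $f_\t$ into the lattice. It measures the obstruction to carrying seminormal calculations over to positive characteristic.

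Ryom-Hansen \cite{RH} expanded $f_\t$ in the standard basis when $\t$ is filled along rows apart from its last entry, and gave an algorithm for general $\t$. Raicu \cite{Raicu} proved a related formula for products of Young symmetrizers, and Armon and Halverson \cite{AH} wrote the entries of the inverse transition matrix as sums over paths. Fang, Lim and Tan \cite{FLT1} showed that certain denominators decide whether the map of Weyl modules $\Delta(\lambda+\mu)\to\Delta(\lambda)\otimes\Delta(\mu)$ splits over $\ZZ_{(p)}$, and they used such splittings to compare Jantzen filtrations.

This led them in \cite{FLT2} to the tableaux $\up{\lambda}{\nu}$, obtained for $[\lambda]\subseteq[\nu]$ by filling first $[\lambda]$ and then $[\nu]\setminus[\lambda]$ along rows. They found closed formulae for $\dd_{\up{\lambda}{\nu}}$ in three cases: when $|\nu|-|\lambda|=1$, when $\lambda$ has two rows, and when $\lambda$ is a hook and $\nu$ extends its first row. For other pairs they obtained reductions and upper bounds.

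One would like to know the general formula of which these are special cases. We prove that there is no efficient one unless $\PP=\NP$. Write $v_p$ for the $p$-adic valuation, and $\alpha(G)$ for the largest size of an independent set of vertices in a finite simple graph $G$.

\begin{thm}\label{thm:main}\hfill
\begin{enumerate}
\item Let $G$ be a graph with $r$ vertices, none of them isolated, and $m\ge1$ edges. For every prime $p>200m^2r$ one can construct, in time polynomial in $p$, partitions $\lambda$ and $\nu$ with $[\lambda]\subseteq[\nu]$ and $|\nu|<p^3$ such that
\[
v_p(\dd_{\up{\lambda}{\nu}})=\alpha(G)+3m-r .
\]
\item Given $\lambda$, $\nu$, a prime $p$ and an integer $k$, all in unary, it is NP-hard to decide whether $p^k$ divides $\dd_{\up{\lambda}{\nu}}$. This remains so under the restrictions $|\nu|-|\lambda|<p$ and $|\nu|<p^2$. In particular, computing $\dd_{\up{\lambda}{\nu}}$ is NP-hard.
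\item There is a constant $\eta>0$ such that, with the same input, it is NP-hard to estimate $v_p(\dd_{\up{\lambda}{\nu}})$ with relative error at most $\eta$.
\item For every fixed prime $p$, computing $v_p(\dd_{\up{\lambda}{\nu}})$ is NP-hard when the parts of $\lambda$ and $\nu$ are given in binary.
\item Given $\lambda$ and $\nu$ in unary, it is NP-hard to compute the greatest common divisor of the coefficients of the product of Young symmetrizers $Y_{\t^\lambda}Y_{\up{\lambda}{\nu}}$.
\end{enumerate}
\end{thm}

Unless $\PP=\NP$, part (2) excludes every formula that can be evaluated in time polynomial in $|\nu|$. This covers products, least common multiples and greatest common divisors of efficiently computable terms indexed by nodes, by hooks, or by bounded tuples of these.

Part (2) also limits the method of reductions. Unless $\NP=\coNP$, true statements of the form $p^k\nmid\dd_{\up{\lambda}{\nu}}$ do not all have certificates that can be checked in polynomial time. So no system of efficiently checkable divisibility rules, such as those in \cite[Theorem 1.1]{FLT2}, can always reach the sharp upper bound in polynomially many steps.

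The mechanism behind part (1) is as follows. A short row or column of $[\nu]\setminus[\lambda]$ contributes a factor $p$ to the denominator when a removable strip lower down in $[\lambda]$ has the same residues modulo $p$. Two such contributions can obstruct each other, so that together they give $p$ and not $p^2$. We arrange the strips so that the obstructions are the edges of a graph. The exponent of $p$ is then the largest number of contributions no two of which obstruct each other.

Section \ref{sec:prelim} collects what we need about the seminormal form. In Section \ref{sec:systems} we attach partitions to certain systems of words and compute the valuation of the resulting denominator. In Section \ref{sec:graphs} we encode an arbitrary graph by such a system, and in Section \ref{sec:hardness} we deduce Theorem \ref{thm:main}.

\begin{rem}\hfill
\begin{enumerate}
\item Isolating seminormal vectors by polynomials in the Jucys--Murphy elements goes back to Murphy \cite{Murphy}. The integral vectors in Proposition \ref{prop:psi} are modelled on the use of seminormal forms by Hu and Mathas \cite{HM} to deform quiver Hecke algebras. Our operators exchanging two strips are analogues of the $R$-matrices of Kang, Kashiwara and Kim \cite{KKK}. No result on quiver Hecke algebras is needed here.
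\item Judging a formula by the cost of evaluating it is a proposal of Wilf \cite{Wilf}. Hardness with unary input is known for Kronecker coefficients \cite{IMW} and for character values of symmetric groups \cite{IPP}.
\end{enumerate}
\end{rem}

\section{Preliminaries}\label{sec:prelim}

We use the notation of \cite{FLT2}. For $a,b\in\ZZ$, the symbol $[a,b]$ denotes the set of integers from $a$ to $b$. Throughout, $p$ is a prime and $v=v_p$.

\subsection{Partitions and Young tableaux}
Let $\nu$ be a partition of $n$. The node $(i,j)$ of its diagram $[\nu]$ lies in row $i$ and column $j$, and its \emph{residue} is the integer $\res(i,j)=j-i$. Rows are numbered from the top. The set of standard $\nu$-tableaux is $\Std(\nu)$, and $\res_\s(k)$ is the residue of the node containing $k$ in $\s$.

We write $\s\unrhd\t$ if, for all $i$ and $k$, the first $i$ rows of $\s$ contain at least as many entries from $[1,k]$ as those of $\t$. The tableau $\t^\nu$ is filled along successive rows. The group $\sym{n}$ acts on entries, and $\bs_k=(k,k+1)$.

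\subsection{Young's seminormal basis}
The lattice $S^\ZZ_\nu=\bigoplus_{\s\in\Std(\nu)}\ZZ e_\s$ is stable under $\sym{n}$. Let $L_k=\sum_{j<k}(j,k)\in\ZZ\sym{n}$ be the $k$-th Jucys--Murphy element.

\begin{prop}\label{prop:seminormal}
Let $\s\in\Std(\nu)$.
\begin{enumerate}
\item We have $f_\s=\sum_{\uu\unrhd\s}q_{\s,\uu}e_\uu$ with $q_{\s,\uu}\in\QQ$ and $q_{\s,\s}=1$. In particular $f_{\t^\nu}=e_{\t^\nu}$.
\item If $d=\res_\s(k+1)-\res_\s(k)$, then
\[
\bs_kf_\s=\frac1d f_\s+
\begin{cases}
0&\text{if } d=\pm1,\\
f_{\bs_k\cdot\s}&\text{if } d\le-2,\\
(1-d^{-2})f_{\bs_k\cdot\s}&\text{if } d\ge2.
\end{cases}
\]
\item We have $L_kf_\s=\res_\s(k)f_\s$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (2) are \cite[Lemma 2.10(1) and Proposition 2.8]{FLT2}. By (2), the diagonal operators $f_\s\mapsto\res_\s(k)f_\s$ satisfy the recursion $L_1=0$, $L_{k+1}=\bs_kL_k\bs_k+\bs_k$. This gives (3).
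\end{proof}

For $x=\sum_\s x_\s e_\s\in S^\QQ_\nu$, put $\delta(x)=\max_\s(-v(x_\s))$, with $\delta(0)=-\infty$. Then $\delta(f_\s)=v(\dd_\s)$, and for $c\in\QQ^\times$ and $\Psi\in\ZZ\sym{n}$ we have
\[
\delta(cx)=\delta(x)-v(c),\qquad
\delta(\Psi x)\le\delta(x),\qquad
\delta(x+y)\le\max(\delta(x),\delta(y)).
\]

\subsection{Exchanging two sets of nodes}

\begin{lem}\label{lem:swap}
Let $\s\in\Std(\nu)$ and let $I\subseteq[1,n]$ be an interval. Suppose that the first $a$ elements of $I$ occupy the set of nodes $P$ in $\s$, and that the remaining $a'$ occupy $P'$. Let $\gamma\in\sym{I}$ add $a'$ to the former and subtract $a$ from the latter, and suppose that $\s'=\gamma\cdot\s$ is standard. Then
\[
\gamma f_\s=\theta f_{\s'}+\sum_\uu c_\uu f_\uu,
\qquad
\theta=\prod\Bigl(1-\frac1{(\res x-\res x')^2}\Bigr),
\]
for some $c_\uu\in\QQ$. The product is over $x\in P$ and $x'\in P'$ with $x$ in a lower row than $x'$. The sum is over standard $\uu\in\sym{I}\cdot\s$ in which the first $a'$ elements of $I$ do not occupy $P'$.
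\end{lem}

\begin{proof}
If $x\in P$ and $x'\in P'$, their entries are in opposite orders in $\s$ and $\s'$. So one of these nodes is strictly above and to the right of the other. A reduced expression for $\gamma$ has length $aa'$. Applying its letters to $\s$ in turn interchanges the entries of each pair $x,x'$ exactly once, and passes through standard tableaux only.

Expand $\gamma f_\s$ along this expression by Proposition \ref{prop:seminormal}(2). Choosing the second term at every letter gives $\theta f_{\s'}$. Any other choice gives a multiple of $f_{\sigma\cdot\s}$ for some $\sigma\in\sym{I}$ of length less than $aa'$. Such a $\sigma$ cannot put all entries of $P'$ before all those of $P$.
\end{proof}

\begin{lem}\label{lem:rectangle}
Let $B=[i_1,i_2]\times[1,w]\subseteq[\nu]$, and let $x\in[\nu]$ be a node of residue $\rho$ strictly above and to the right of all of $B$. Suppose that $\s\in\Std(\nu)$ has $k$ in $x$ and has $[k+1,l]$ along the rows of $B$. Let $\gamma$ and $\s'$ be as in Lemma \ref{lem:swap}, for $P=\{x\}$ and $P'=B$. Then
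\begin{align}
(L_l-w+i_2)\,\gamma f_\s&=(\rho-w+i_2)\,f_{\s'},\label{eq:forward}\\
(L_k-1+i_1)\,\gamma^{-1}f_{\s'}&=\frac{(\rho-w+i_1-1)(\rho+i_2)}{\rho-w+i_2}\,f_\s.\label{eq:backward}
\end{align}
\end{lem}

\begin{proof}
The tableau $\s'$ is standard. Apply Lemma \ref{lem:swap} to $\gamma f_\s$. Here $\theta=1$, and each remaining $\uu$ has $l$ in $B$, hence in the corner $(i_2,w)$. So $f_\uu$ is killed by $L_l-w+i_2$, and \eqref{eq:forward} follows.

Now apply the lemma to $\gamma^{-1}f_{\s'}$. Each remaining $\uu$ has $k$ in $(i_1,1)$, so $f_\uu$ is killed by $L_k-1+i_1$. Telescoping along rows and then down columns gives
\[
\theta=\prod_{y\in B}\frac{(\rho-\res y-1)(\rho-\res y+1)}{(\rho-\res y)^2}
=\frac{(\rho-w+i_1-1)(\rho+i_2)}{(\rho-1+i_1)(\rho-w+i_2)},
\]
and \eqref{eq:backward} follows.
\end{proof}

\section{Seminormal basis vectors attached to admissible systems}\label{sec:systems}

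A \emph{segment} is a word of positive integers of the form $(a,a+1,\dotsc,b)$ or $(b,b-1,\dotsc,a)$, where $a\le b$. A segment $\bw$ \emph{runs into} a segment $\bu$ if some nonempty suffix of $\bw$ is a prefix of $\bu$. Two segments are \emph{adjacent} if the smallest letter of one exceeds the largest letter of the other by $1$.

\begin{lem}\label{lem:segments}
Let $\bu$ and $\bw$ be segments.
\begin{enumerate}
\item Suppose that the concatenation $\bw\bu$ is written as a shuffle of $\bu$ and $\bw$ in which exactly $i\ge1$ of the first $|\bw|$ letters come from $\bu$. Then $\bw$ runs into $\bu$. If $\bu=\bw$, then $i=|\bw|$.
\item Let $\beta(\bu,\bw)$ be the number of pairs of letters, one from each segment, that differ by $1$, minus twice the number of pairs that are equal. Then $\beta(\bw,\bw)=-2$. If neither segment runs into the other, then $\beta(\bu,\bw)$ is $1$ when they are adjacent and $0$ otherwise.
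\end{enumerate}
\end{lem}

\begin{proof}
(1) The first $|\bw|$ letters of the shuffle spell $\bw$. Those taken from $\bw$ are its first $|\bw|-i$ letters. As the letters of $\bw$ are distinct, the others are its last $i$ letters, in order. They are also the first $i$ letters of $\bu$. If $\bu=\bw$, distinctness forces $i=|\bw|$.

(2) Let the sets of letters be $[a,b]$ and $[a',b']$. The sum defining $\beta$ telescopes to
\[
\mathbf 1_{a=b'+1}+\mathbf 1_{a'=b+1}-\mathbf 1_{a=a'}-\mathbf 1_{b=b'} .
\]
It remains to see that if $a=a'$ or $b=b'$, then one segment runs into the other. If they have the same direction, the shorter is a prefix or a suffix of the longer. If they have opposite directions, the shared extreme letter is the last letter of one and the first letter of the other.
\end{proof}

\begin{defn}\label{defn:system}
An \emph{admissible system} is a finite nonempty set $V$ with, for each $z\in V$, a segment $\bw_z$ and two integers $z^-<z^+$. We require that the integers $z^\pm$ exhaust $[1,N]$, where $N=2|V|$, and that the following hold for distinct $y,z\in V$:
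\begin{enumerate}[label={\normalfont(A\arabic*)}]
\item if $\bw_y$ runs into $\bw_z$, then $y^+<z^-$;
\item if $\bw_y$ and $\bw_z$ are adjacent, then $y^-<z^-<y^+<z^+$ or $z^-<y^-<z^+<y^+$.
\end{enumerate}
Its \emph{graph} $\Gamma$ has vertex set $V$, with $y$ and $z$ joined when $\bw_y$ and $\bw_z$ are adjacent.
\end{defn}

Fix an admissible system for the rest of this section. Let $W$ be the largest letter that occurs, and put $H=W+1$ and $M=2NH$. Choose $K\ge1$ such that $\tau=p^K>M$. For $j=z^\pm$, let $a_j$ be the first letter of $\bw_z$, and define
\[
\kappa_j=(N+1-j)\tau+(j-1)H+a_j,
\qquad
B_j=[(j-1)H+1,\,jH]\times[1,\kappa_j].
\]
We call the rectangles $B_j$ \emph{blocks}.

The \emph{piece} $P_j$ is a strip of $|\bw_z|$ nodes starting at $((j-1)H+1,\kappa_j+1)$. It extends to the right if $\bw_z$ is increasing, and downwards otherwise. Read in order, its nodes have residues
\begin{equation}\label{eq:residues}
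(N+1-j)\tau+\ell,\qquad \ell\text{ running through }\bw_z .
\end{equation}
We call $\ell$ the \emph{letter} of the node, and $z$ the \emph{type} of $P_j$.

A piece has at most $W<H$ nodes, and $\kappa_{j-1}-\kappa_j>M-H-W>W$. Hence $P_i$ lies strictly above and to the right of $B_j\cup P_j$ whenever $i<j$, and we may define partitions $\nu$ and $\lambda$ by
\begin{equation}\label{eq:partitions}
[\nu]=\bigcup_{j=1}^N(B_j\cup P_j),
\qquad
[\lambda]=[\nu]\setminus\bigcup_{z\in V}P_{z^-}.
\end{equation}
Note that $\nu$ has $M/2$ parts, each at most $(N+1)\tau$. Thus
\begin{equation}\label{eq:size}
|\nu|\le M^2\tau,\qquad |\nu|-|\lambda|<M.
\end{equation}

The main result of this section is the following.

\begin{thm}\label{thm:system}
If $p>M$ and $K=1$, then
\[
v(\dd_{\up{\lambda}{\nu}})=\alpha(\Gamma).
\]
More generally, let $\eps=\lfloor\log_pM\rfloor$. There is a polynomial $\Phi$ with positive integer coefficients, independent of the system, of $p$ and of $K$, such that
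\[
\bigl|v(\dd_{\up{\lambda}{\nu}})-K\alpha(\Gamma)\bigr|\le\eps\,\Phi(M)
\]
whenever $p^K>M$ and $K>\eps\,\Phi(M)$.
\end{thm}

\begin{eg}
Let $V=\{y,z\}$, $\bw_y=(1)$, $\bw_z=(2)$ and $(y^-,z^-,y^+,z^+)=(1,2,3,4)$. Then $\Gamma$ is a single edge and $M=24$. For $p=29$ and $K=1$ we get
\begin{align*}
\lambda&=(117^3,\,92^3,\,66,\,65^2,\,41,\,40^2),\\
\nu&=(118,\,117^2,\,93,\,92^2,\,66,\,65^2,\,41,\,40^2).
\end{align*}
By \cite[Theorem 1.1(1),(5)]{FLT2}, $\dd_{\up{\lambda}{\nu}}$ divides
\[
(3\cdot31\cdot58\cdot61\cdot86\cdot89)\,(3\cdot30\cdot33\cdot58\cdot61),
\]
one factor for each added node. Each factor is divisible by $29$, but Theorem \ref{thm:system} shows that $29$ divides $\dd_{\up{\lambda}{\nu}}$ exactly once.
\end{eg}

We prove both assertions of the theorem together. Write $a\lesssim b$ if $a\le b+\eps\,\Phi(M)$, and $a\approx b$ if also $b\lesssim a$. The polynomial $\Phi$ may increase from one occurrence to the next, but it depends on none of the data. When $p>M$ we have $\eps=0$, and these symbols simply mean $\le$ and $=$.

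Every error term below is a sum of polynomially many (in $M$) errors from the following estimates, in which $g,\ell\in\ZZ$:
\begin{equation}\label{eq:val}
\begin{aligned}
0\le v(g\tau+\ell)&\le\eps&&\text{if }0<|\ell|\le M,\\
0\le v(g\tau)-K&\le\eps&&\text{if }0<|g|\le M.
\end{aligned}
\end{equation}

An \emph{arrangement} is an ordering $\omega$ of the blocks and pieces in which the blocks appear in the order $B_1,\dotsc,B_N$, and each $P_j$ comes after $B_j$. Filling the blocks and pieces in this order, each along its rows, gives a standard tableau $\t_\omega$. We write $f_\omega$ for $f_{\t_\omega}$.

The \emph{pattern} of $\omega$ is obtained by replacing each piece by its type. The two pieces of a given type have the same size, so the pattern determines which interval of entries belongs to each position.

Let $\omega_0=(B_1,P_1,\dotsc,B_N,P_N)$. Let $\omega_\varnothing$ be obtained from $\omega_0$ by moving all the pieces $P_{z^-}$ to the end, keeping their order. For $S\subseteq V$, let $\omega_S$ be obtained from $\omega_\varnothing$ by interchanging $P_{z^-}$ and $P_{z^+}$ for each $z\in S$. The $\omega_S$ are arrangements with a common pattern. We abbreviate $\t_{\omega_S}$ and $f_{\omega_S}$ to $\t_S$ and $f_S$.

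\begin{lem}\label{lem:reorder}
We have $\delta(f_{\omega_0})\approx0$ and $\delta(f_\varnothing)\approx v(\dd_{\up{\lambda}{\nu}})$.
\end{lem}

\begin{proof}
To pass from $\t^\nu$ to $\t_{\omega_0}$, take the nodes of each $P_j$ from last to first, and move each past the rows of $B_j$ below it. The same moves, made only for the pieces $P_{z^+}$, take $\up{\lambda}{\nu}$ to $\t_\varnothing$.

Suppose that the moving node is $(i,\kappa_j+u)$, with letter $\ell$. Lemma \ref{lem:rectangle} applies with $B=[i+1,jH]\times[1,\kappa_j]$. The three linear factors on the right of \eqref{eq:forward} and \eqref{eq:backward} are
\[
u+jH-i,\qquad u,\qquad (N+1-j)\tau+(\ell+jH).
\]
By \eqref{eq:val}, each has valuation between $0$ and $\eps$. The operators on the left lie in $\ZZ\sym{n}$, so each move changes $\delta$ by at most $2\eps$. There are at most $NW$ moves, and $\delta(f_{\t^\nu})=0$.
\end{proof}

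The next lemma exchanges two neighbouring terms of an arrangement. It is important that the operator depends only on the pattern.

\begin{lem}\label{lem:exchange}
Fix a pattern and two consecutive positions in it. There is an element $\Psi\in\ZZ\sym{n}$ such that the following hold for every arrangement $\omega$ with this pattern. Here $\omega'$ is obtained from $\omega$ by exchanging the terms in the two positions.
\begin{enumerate}
\item If these terms are $P_i,B_j$ with $i<j$, then $\Psi f_\omega=cf_{\omega'}$ with $v(c)\approx0$.
\item Suppose that they are $P_i,P_j$, of distinct types $y,z$ respectively, with $y^-<z^+$. Then $\Psi f_\omega=cf_{\omega'}$, where $v(c)\approx K$ if $i>j$ and $y,z$ are joined in $\Gamma$, and $v(c)\approx0$ otherwise.
\item If they are $P_{z^-},P_{z^+}$, then $\Psi f_\omega=cf_{\omega'}+bf_\omega$ with $v(c)\approx0$ and $v(b)\approx-K$.
\end{enumerate}
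\end{lem}

\begin{proof}
(1) Move the nodes of $P_i$ past $B_j$ from last to first, using \eqref{eq:forward}. The operators involved depend only on the pattern. A node with letter $\ell$ contributes the scalar $(j-i)\tau+(\ell-a_j+H)$. Since $0<\ell-a_j+H\le M$, its valuation lies between $0$ and $\eps$.

For (2) and (3), let the two types be $y,z$ in this order, so that $y=z$ in (3). Let $I$ be the interval of entries belonging to the two positions, and let $\gamma$ be as in Lemma \ref{lem:swap}. Write $\bw_z\bw_y=(\ell_k)_{k\in I}$ and set
\[
Q=\prod_{k\in I}\ \prod_{g=1}^N\ \prod_{\ell\in[1,W]\setminus\{\ell_k\}}(L_k-g\tau-\ell),
\qquad \Psi=Q\gamma .
\]
If $\uu\in\sym{I}\cdot\t_\omega$ is standard, the letters of the nodes containing the elements of $I$ form a shuffle of $\bw_y$ and $\bw_z$. By \eqref{eq:residues} and Proposition \ref{prop:seminormal}(3), $Q$ kills $f_\uu$ unless this shuffle spells $\bw_z\bw_y$. In that case $Q$ multiplies $f_\uu$ by a nonzero integer of valuation $\approx0$.

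We also need the valuation of $\theta$ in Lemma \ref{lem:swap}. If the first piece is the higher one, then $\theta=1$. Otherwise $\theta$ is the product of $(d-1)(d+1)/d^2$ over all differences $d$ between residues in the two pieces. Then \eqref{eq:residues} and \eqref{eq:val} give
\begin{equation}\label{eq:theta}
v(\theta)\approx K\beta(\bw_y,\bw_z).
\end{equation}

(2) Since $y^-<z^+$, condition (A1) shows that $\bw_z$ does not run into $\bw_y$. By Lemma \ref{lem:segments}(1), $Q$ kills every term $f_\uu$ in the sum of Lemma \ref{lem:swap}. Hence $\Psi f_\omega=cf_{\omega'}$ with $v(c)\approx v(\theta)$. If $i<j$, we are done. If $i>j$, then $z^-\le j<i\le y^+$, so $\bw_y$ does not run into $\bw_z$ either. Now apply \eqref{eq:theta} and Lemma \ref{lem:segments}(2).

(3) Here $\omega'$ has the same pattern as $\omega$, and $\gamma$ interchanges $\t_\omega$ and $\t_{\omega'}$. By Lemmas \ref{lem:swap} and \ref{lem:segments}(1),
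\[
\Psi f_\omega=bf_\omega+cf_{\omega'},\qquad
\Psi f_{\omega'}=c'f_\omega+b'f_{\omega'}
\]
for some rational $b,b',c,c'$. We have $v(c)\approx0$, and $v(c')\approx-2K$ by \eqref{eq:theta}. The hypothesis $K>\eps\,\Phi(M)$ ensures that $v(cc')<0$.

The element $\Psi$ preserves the rank two lattice $S^\ZZ_\nu\cap(\QQ f_\omega+\QQ f_{\omega'})$. So its trace $b+b'$ and its determinant $bb'-cc'$ on this lattice are integers. The determinant gives $v(bb')=v(cc')<0$, and the trace then forces $v(b)=v(b')$. Hence $v(b)=\frac12v(cc')\approx-K$.
\end{proof}

For $S\subseteq V$, let $E(S)$ be the number of edges of $\Gamma$ with both ends in $S$, and put
\[
h(S)=|S|-E(S).
\]
Deleting one end of each such edge leaves an independent set with at least $h(S)$ elements. Therefore
\begin{equation}\label{eq:maxh}
\max_{S\subseteq V}h(S)=\alpha(\Gamma).
\end{equation}

\begin{prop}\label{prop:psi}
For each $S\subseteq V$ there is a vector $\psi_S\in\ZZ\sym{n}f_{\omega_0}$ of the form
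\[
\psi_S=\sum_{T\supseteq S}b_{S,T}f_T,
\qquad
v(b_{S,T})\approx K\bigl(h(S)-h(T)\bigr).
\]
In particular, $\delta(\psi_S)\lesssim0$.
\end{prop}

\begin{proof}
Pass from $\omega_0$ to $\omega_S$ by a shortest sequence of exchanges of neighbouring terms. Two terms are exchanged, once, precisely when they occur in opposite orders in $\omega_0$ and $\omega_S$. So there are at most $4N^2$ steps, and every intermediate ordering is an arrangement.

Each step exchanges $P_i$ with a following $B_j$ or $P_j$, where $i<j$. If it exchanges pieces of distinct types $y,z$, then $y^-\le i<j\le z^+$. The two pieces of type $z$ are exchanged precisely when $z\notin S$. So each step is covered by Lemma \ref{lem:exchange}. Let $\psi_S$ be obtained by applying the corresponding operators in turn to $f_{\omega_0}$.

Suppose that at some stage the sequence has reached $\omega$, and let $V'$ be the set of types whose two pieces have already been exchanged. For $U\subseteq V'$, let $\omega^U$ be obtained from $\omega$ by interchanging the two pieces of each type in $U$. We claim that the vector at this stage is a linear combination of the $f_{\omega^U}$, and that Lemma \ref{lem:exchange} applies to each of them at the next step.

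When the pieces of type $z$ are exchanged, both come after $B_{z^+}$. They remain after it, because no step moves a piece to the left of a block. So $\omega^U$ is an arrangement with the pattern of $\omega$, and any block $B_j$ later passed by a piece of type $z\in U$ has $j>z^+$. Thus the hypothesis of part (1) of the lemma holds for $\omega^U$ whenever it holds for $\omega$. The hypothesis of part (2) involves only types. At a step as in part (3), the type $z$ concerned is not yet in $V'$, and the term $bf_{\omega^U}$ is the one in which $z$ is added to $U$. The claim follows by induction.

At the end $V'=V\setminus S$ and $\omega^U=\omega_{S\cup U}$. Each $T=S\cup U$ arises from exactly one sequence of choices, so $b_{S,T}$ is a product of scalars from Lemma \ref{lem:exchange}. Follow this sequence of choices, and let $R$ be the number of steps at which two pieces of types joined in $\Gamma$ are exchanged with the lower piece standing first. Then
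\[
v(b_{S,T})\approx K(R-|T\setminus S|).
\]

To compute $R$, let $J(\omega)$ be the number of pairs $i>j$ such that $P_i$ precedes $P_j$ in $\omega$ and their types are joined in $\Gamma$. The sequence from $\omega_0$ to $\omega_S$ has $J(\omega_S)$ steps involving two joined types. Along the choices leading to $\omega_T$, exactly $R$ of these steps decrease $J$ by $1$, and the others increase it by $1$. No other step changes $J$. Since $J(\omega_0)=0$, we get $J(\omega_T)=J(\omega_S)-2R$.

Consider an edge $yz$ of $\Gamma$. By (A2) we may assume that $y^-<z^-<y^+<z^+$. Number the corresponding pieces $1,2,3,4$. Their order in $\omega_T$, and their contribution to $J(\omega_T)$, are as follows:
\[
\begin{array}{c|cccc}
T\cap\{y,z\}&\varnothing&\{y\}&\{z\}&\{y,z\}\\ \hline
\text{order}&3412&1432&3214&1234\\
\text{contribution}&2&2&2&0
\end{array}
\]
Thus $J(\omega_T)=2E(V)-2E(T)$ for every $T$. So $R=E(T)-E(S)$, which gives the stated valuation. The last assertion follows from Lemma \ref{lem:reorder}.
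\end{proof}

\begin{lem}\label{lem:dominance}
If $T,U\subseteq V$ and $\t_T\unrhd\t_U$, then $U\subseteq T$.
\end{lem}

\begin{proof}
Suppose that $z\in U\setminus T$, and put $j=z^+$. Let $k$ be the last entry of the piece immediately following $B_j$. It is the same for both tableaux. In either of them, the entries $[1,k]$ fill $B_1,\dotsc,B_j$ and one piece of each type $y$ with $y^+\le j$. All of these lie in the first $(j-1)H$ rows, except for $B_j$ and possibly the piece of type $z$. That piece lies in these rows for $\t_U$, but not for $\t_T$. This contradicts $\t_T\unrhd\t_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:system}]
By Lemma \ref{lem:reorder}, it suffices to prove that $\delta(f_\varnothing)\approx K\alpha(\Gamma)$.

\emph{Upper bound.} Proposition \ref{prop:psi} gives
\[
f_S=b_{S,S}^{-1}\Bigl(\psi_S-\sum_{T\supsetneq S}b_{S,T}f_T\Bigr).
\]
By downward induction on $|S|$, we obtain
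\[
\delta(f_S)\lesssim K\Bigl(\max_{T\supseteq S}h(T)-h(S)\Bigr).
\]
The induction has depth $|V|$, so the errors remain polynomially bounded. Taking $S=\varnothing$ and using \eqref{eq:maxh} gives $\delta(f_\varnothing)\lesssim K\alpha(\Gamma)$.

\emph{Lower bound.} Fix an independent set $S$ of size $\alpha(\Gamma)$. For $z\in S$, let $k_z$ be the first entry of $P_{z^+}$ in $\t_\varnothing$. Put
\[
\Xi_z=L_{k_z}-\res_{\t_\varnothing}(k_z)\in\ZZ\sym{n},\qquad u_z=(z^+-z^-)\tau .
\]
By \eqref{eq:residues}, $\Xi_z$ multiplies $f_U$ by $u_z$ if $z\in U$, and kills it otherwise. For $T\subseteq S$, put $u_T=\prod_{z\in T}u_z$ and
\[
\xi_T=\Bigl(\prod_{z\in T}\Xi_z\Bigr)\psi_\varnothing=u_T\sum_{U\supseteq T}b_{\varnothing,U}f_U .
\]
Then $\delta(\xi_T)\lesssim0$.

For $T,T'\subseteq S$, let $X_{T,T'}$ be the coefficient of $e_{\t_{T'}}$ in $\xi_T$, so that $v(X_{T,T'})\gtrsim0$. By Proposition \ref{prop:seminormal}(1) and Lemma \ref{lem:dominance}, $e_{\t_{T'}}$ can occur in $f_U$ only if $U\subseteq T'$. Hence $X_{T,T'}=0$ unless $T\subseteq T'$, and $X_{T,T}=u_Tb_{\varnothing,T}$. Since $T$ is independent, $h(T)=|T|$, and so $v(X_{T,T})\approx0$.

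It follows that the matrix $X$ is invertible. Each entry of $X^{-1}$ is a sum over chains of subsets of $S$. Each summand is, up to sign, a product of at most $|S|$ entries of $X$ and at most $|S|+1$ inverses of diagonal entries. So all entries of $X^{-1}$ have valuation $\gtrsim0$.

By inclusion--exclusion,
\[
\sum_{T\subseteq S}(-1)^{|T|}u_T^{-1}\xi_T=\sum_{U\cap S=\varnothing}b_{\varnothing,U}f_U .
\]
Take the coefficient of $e_{\t_{T'}}$, where $T'\subseteq S$. On the right only $U=\varnothing$ contributes, so
\[
\sum_{T\subseteq S}(-1)^{|T|}u_T^{-1}X_{T,T'}=b_{\varnothing,\varnothing}\,q_{\t_\varnothing,\t_{T'}} .
\]
Multiplying by $X^{-1}$ yields
\[
(-1)^{|S|}u_S^{-1}=b_{\varnothing,\varnothing}\sum_{T'\subseteq S}q_{\t_\varnothing,\t_{T'}}\,(X^{-1})_{T',S}.
\]
The left side has valuation $\approx-K|S|$, and the right side has valuation $\gtrsim-\delta(f_\varnothing)$. Therefore $\delta(f_\varnothing)\gtrsim K\alpha(\Gamma)$.
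\end{proof}

\section{Admissible systems attached to graphs}\label{sec:graphs}

Throughout this section, $G$ is a graph with vertex set $[1,r]$, no isolated vertices, and $m\ge1$ edges. We replace each vertex of $G$ by a path and subdivide each edge twice. These are standard devices for independence numbers; the second is due to Poljak \cite{Poljak}. Our task is to realise the resulting graph by an admissible system.

\begin{prop}\label{prop:graph}
One can construct in polynomial time an admissible system with $M\le200m^2r$ whose graph $\Gamma$ satisfies $\alpha(\Gamma)=\alpha(G)+3m-r$.
\end{prop}

\begin{proof}
Number the edges $1,\dotsc,m$. Write $i_e<j_e$ for the ends of the edge $e$, and choose the numbering so that $(i_e,j_e)$ decreases lexicographically as $e$ increases. We give each element of $V$ a segment, a starting time and a later finishing time. The integers $z^-$ and $z^+$ are then the ranks of these two times among all $2|V|$ times, with ties broken arbitrarily.

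Let $i$ be a vertex of $G$, with incident edges $e_1<\dotsb<e_d$. We introduce elements $D_{i,k}$ for $k\in[2,2d]$, called \emph{dominoes}, with segments $(4mi+2k,\,4mi+2k+1)$. The letters of these dominoes lie in $[4mi+4,\,4mi+4m+1]$. Write $D_i^e$ for $D_{i,2s}$ when $e=e_s$.

For an edge $e$, let $x_e$ and $y_e$ be the first letters of $D^e_{i_e}$ and $D^e_{j_e}$. Both are multiples of $4$, and $y_e\ge x_e+4$. We introduce two further elements $E_e$ and $F_e$. The complete data are:
\[
\begin{array}{c|c|c|c}
\text{element}&\text{segment}&\text{start}&\text{finish}\\ \hline
D_{i,2s}&(4mi+4s,\ 4mi+4s+1)&12e_s-4&12e_s+4\\
D_{i,2s+1}&(4mi+4s+2,\ 4mi+4s+3)&12e_s+2&12e_{s+1}-2\\
E_e&(x_e+2)&12e-6&12e+1\\
F_e&(y_e-1,\,y_e-2,\dotsc,x_e+3)&12e&12e+6
\end{array}
\]

\emph{Condition} (A1). Suppose that one segment runs into another. If the common part has at least two letters, the segments have the same direction. Distinct dominoes have no letter in common, so both segments are of the form $F_e$.

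If the common part has one letter, the last letter of the first segment is the first letter of the second. A domino begins with an even letter and ends with an odd one, the letter of $E_e$ is even, and $F_e$ begins and ends with odd letters. The letters of the various $E_e$ are distinct. So only the following cases arise.
\begin{itemize}
\item $E_e$ runs into the domino with first letter $x_e+2$. This is the domino following $D^e_{i_e}$. It starts at time $12e+2$, after $E_e$ finishes.
\item The domino with last letter $y_e-1$ runs into $F_e$. This is the domino preceding $D^e_{j_e}$. It finishes at time $12e-2$, before $F_e$ starts.
\item $F_{e'}$ runs into $F_e$, where $e'\ne e$. Then $x_{e'}\ge x_e$ and $y_{e'}\ge y_e$, so $i_{e'}\ge i_e$ and $j_{e'}\ge j_e$. Hence $e'<e$, and $F_{e'}$ finishes before $F_e$ starts.
\end{itemize}

\emph{Condition} (A2). We compare largest and smallest letters modulo $4$. The largest letter of $D_{i,k}$ is one less than the smallest letter only of $D_{i,k+1}$, and of $E_e$ when $D_{i,k}=D^e_{i_e}$. The letter of $E_e$ is one less than the smallest letter only of $F_e$. The largest letter of $F_e$ is one less than the smallest letter only of $D^e_{j_e}$. So the edges of $\Gamma$ are those of the paths
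\[
D_{i,2}-D_{i,3}-\dotsb-D_{i,2d}
\qquad\text{and}\qquad
D^e_{i_e}-E_e-F_e-D^e_{j_e}.
\]
For each of these edges, the table shows that the starting and finishing times of its two ends interlace strictly. This proves (A2).

\emph{The independence number.} Let $d_i$ be the degree of $i$, so that $\sum_i(d_i-1)=2m-r$. Given an independent set $I$ of $G$, take the $d_i$ dominoes $D_{i,k}$ with $k$ even when $i\in I$, and the $d_i-1$ with $k$ odd when $i\notin I$. For each edge $e$ we can then add one of $E_e$ and $F_e$. This gives an independent set of $\Gamma$ of size $|I|+3m-r$.

Conversely, let $S$ be independent in $\Gamma$, and let $I$ be the set of vertices $i$ for which $S$ contains all $D_{i,k}$ with $k$ even. Then $S$ contains $d_i$ dominoes of $i$ if $i\in I$, and at most $d_i-1$ otherwise. It contains at most one of $E_e$ and $F_e$, and neither if both ends of $e$ lie in $I$. If $c$ edges of $G$ have both ends in $I$, then
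\[
|S|\le|I|-c+3m-r\le\alpha(G)+3m-r .
\]

Finally, $N=2(6m-r)\le12m$ and $H\le4m(r+1)+2\le7mr$. Hence $M\le200m^2r$.
\end{proof}

\begin{eg}
Let $G$ be a triangle. Its edges $1,2,3$ are $\{2,3\}$, $\{1,3\}$ and $\{1,2\}$. The vertex $i$ has three dominoes, which use the letters $[12i+4,12i+9]$. The remaining segments are
\[
\begin{array}{c|ccc}
e&1&2&3\\ \hline
E_e&(30)&(18)&(22)\\
F_e&(39,\dotsc,31)&(43,\dotsc,19)&(31,\dotsc,23)
\end{array}
\]
The graph $\Gamma$ is a cycle of length $15$, and $\alpha(\Gamma)=7=1+9-3$.
\end{eg}

\section{Some hardness results}\label{sec:hardness}

We first relate the denominators to products of Young symmetrizers; compare \cite[Theorem 3.13]{FLT1}. For a tableau $\s$ with row and column stabilizers $R_\s$ and $C_\s$, let
\[
Y_\s=\Bigl(\sum_{\rho\in R_\s}\rho\Bigr)\Bigl(\sum_{\sigma\in C_\s}\sgn(\sigma)\sigma\Bigr).
\]
If $\s$ has shape $\nu$, then $Y_\s^2=\mathsf h^\nu Y_\s$, where $\mathsf h^\nu$ is the product of the hook lengths of $\nu$. Moreover, $e_\s\mapsto Y_\s$ defines an isomorphism of $\ZZ\sym{n}$-modules from $S^\ZZ_\nu$ onto $\ZZ\sym{n}Y_\s$, and the latter is a direct summand of $\ZZ\sym{n}$ as an abelian group \cite[Sections 2.3 and 2.4]{FLT1}.

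\begin{prop}\label{prop:symmetrizers}
Let $\lambda$ and $\nu$ be any partitions with $[\lambda]\subseteq[\nu]$. The greatest common divisor of the coefficients of $Y_{\t^\lambda}Y_{\up{\lambda}{\nu}}$ is $\mathsf h^\lambda/\dd_{\up{\lambda}{\nu}}$.
\end{prop}

\begin{proof}
Put $\t=\up{\lambda}{\nu}$. Suppose that the entries $[1,|\lambda|]$ of $\uu\in\Std(\nu)$ form a tableau $\uu'$ of shape $\mu$. By Proposition \ref{prop:seminormal}(2), $f_\uu$ generates a $\QQ\sym{|\lambda|}$-module isomorphic to $S^\QQ_\mu$, with $f_\uu$ corresponding to $f_{\uu'}$. Hence $Y_{\t^\lambda}f_\t=\mathsf h^\lambda f_\t$, and $Y_{\t^\lambda}f_\uu=0$ if $\mu\ne\lambda$.

Now $e_\t-f_\t$ is a linear combination of vectors $f_\uu$ with $\uu\rhd\t$, and all of these have $\mu\ne\lambda$ by \cite[Lemma 2.3]{FLT2}. So $Y_{\t^\lambda}e_\t=\mathsf h^\lambda f_\t$. Since $q_{\t,\t}=1$, the coefficients of $\dd_\t f_\t$ in the standard basis are coprime integers. The result follows on applying the isomorphism $e_\t\mapsto Y_\t$.
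\end{proof}

We use two facts from complexity theory. Deciding whether $\alpha(G)\ge k$ is NP-complete \cite{Karp}, and we may clearly assume that $G$ has no isolated vertices. Also, there is a constant $\eta_0>0$ such that it is NP-hard to estimate the independence number of a cubic graph with relative error at most $\eta_0$ \cite{AK,CC}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $G$, take the admissible system of Proposition \ref{prop:graph}, and define $\lambda$ and $\nu$ by \eqref{eq:partitions}.

(1) We have $p>M$. Take $K=1$, and apply Theorem \ref{thm:system} and \eqref{eq:size}.

(2) Put $A=(200m^2r)^2$. There is a prime $p$ with $A<p\le2A$, and it can be found in polynomial time by trial division. Take $K=1$. By \eqref{eq:size}, we have $|\nu|<p^2$ and $|\nu|-|\lambda|<p$. So the unary input has polynomial size. By (1), $\alpha(G)\ge k$ if and only if $p^{k+3m-r}$ divides $\dd_{\up{\lambda}{\nu}}$.

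(3) Use the same construction with $G$ cubic. Then $\alpha(G)\ge r/4$, so $3m-r=7r/2\le14\alpha(G)$. An estimate of $v(\dd_{\up{\lambda}{\nu}})$ with relative error $\eta$ therefore gives an estimate of $\alpha(G)$ with relative error at most $15\eta$. Take $\eta=\eta_0/15$.

(4) Fix $p$, and take $K=2\eps\,\Phi(M)+M$. Then Theorem \ref{thm:system} applies, and $\alpha(\Gamma)$ is the integer nearest to $v(\dd_{\up{\lambda}{\nu}})/K$. The partitions have $M/2$ parts, each at most $(N+1)p^K$. Since $K$ is polynomially bounded, they can be written down in binary in polynomial time.

(5) This follows from (2) and Proposition \ref{prop:symmetrizers}, because $\mathsf h^\lambda$ can be computed in time polynomial in $|\lambda|$.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} leaves three matters open.
\begin{enumerate}
\item The denominators that govern the splitting of $\Delta(\lambda+\mu)\to\Delta(\lambda)\otimes\Delta(\mu)$ in \cite{FLT1} are those for which $[\nu]\setminus[\lambda]$ is a translate of the diagram $[\mu]$. Our skew diagrams are disconnected, so the theorem does not apply to that subfamily. It shows that, unless $\PP=\NP$, an efficient formula for the subfamily cannot extend to all $\up{\lambda}{\nu}$.
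\item In part (2) the prime varies, and in part (4) the input is binary. We do not know whether the problem is hard for a fixed prime and unary input.
\item The theorem does not exclude a formula for $\dd_{\up{\lambda}{\nu}}$ as a least common multiple of exponentially many explicit terms. Indeed, by \eqref{eq:maxh}, the $p$-part of the denominator in Theorem \ref{thm:main}(1) is the largest of the numbers $p^{h(S)}$, for $S\subseteq V$.
\end{enumerate}
\end{rem}

\end{document}
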